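\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Dl}{\Delta}
\newcommand{\dl}{\delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DS}{\na_{u_0}S^t(u_0)}

\begin{document}

\title[Sharp laws of dependence upon initial conditions]
{Sharp laws of dependence upon initial conditions for Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast Navier-Stokes flows amplify perturbations at large Reynolds
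number. In Sobolev spaces, the factor $e^{\sg\sqrt{Re\,t}}$ in Li's bound on the
derivative of the solution operator can be replaced by a multiple of
$1+\sqrt{Re\,t}$, and this is optimal. So the conjecture that Li's bound is realized
is false. Superfast growth does occur at a flat vortex sheet with velocity jump $J$.
There the norm of the derivative is $e^{(\sg_*+o(1))J\sqrt{Re\,t}}$, and we give a
formula for the constant $\sg_*>0$.
\end{abstract}

\maketitle

\section{Introduction}

A small error in the initial state of a fluid can grow for two reasons. It can draw
energy from the velocity gradient, as in the classical instabilities. It can also move
fine structures of the flow to slightly wrong places, and a norm that counts
derivatives records this as a large error. The second effect makes the solution
operator of Euler equations nowhere differentiable \cite{Inc15}. Viscosity restores
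differentiability, and the question becomes how large the derivative is when the
Reynolds number $Re$ is large.

Li \cite{Li14} gave the upper bound $e^{\sg\sqrt{Re\,t}+\sg_1t}$, and conjectured in
\cite{Li18} that fully developed turbulence always realizes it. Numerical evidence for
such superfast growth was presented in \cite{FL20} \cite{LHBF19}. The lower bounds
obtained from explicit solutions \cite{Li17} are powers of $Re$ with exponent less
than $1/4$.

This article closes the gap. For initial conditions in a Sobolev ball, the largest
amplification in short time is of order $1+\sqrt{Re\,t}$ (Theorem \ref{T1} and
Corollary \ref{C2}). We also find the size of the derivative, up to constant factors,
at each individual initial condition (Theorem \ref{T2}). Growth faster than a power of
$Re$ has to come from the first of the two effects. We prove that this effect produces
the law $e^{\sg\sqrt{Re\,t}}$ at a vortex sheet, and we identify $\sg$ exactly
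(Theorem \ref{T3}). To our knowledge this is the first solution of Navier-Stokes
equations for which the law has been proved.

\section{Solution's derivative operator and its known bounds}

Write $\nu=1/Re$ and consider
\begin{equation}
\pa_tu+u\cdot\na u=-\na p+\nu\Dl u,\quad \na\cdot u=0,\quad u(0)=u_0, \label{NS}
\end{equation}
on $\R^d$ or $\T^d=(\R/2\pi\mathbb{Z})^d$, $d=2,3$. The phase space $H^n$ consists of
divergence free fields, with $\|v\|_n^2=\sum_{|\al|\le n}\|\pa^\al v\|_{L^2}^2$. Until
Section \ref{VS}, $n$ is an integer greater than $\frac d2+1$, that is, $n\ge3$. For
each $\rho>0$ there is $t_0(\rho)>0$, independent of $Re$, such that solutions with
$\|u_0\|_n\le\rho$ exist and satisfy $\|u\|_n\le2\rho$ on $[0,t_0]$. They are smooth
for positive time. For fixed $u_0$ they converge in $C([0,t_0];H^n)$ to the Euler
solution as $Re\ra\infty$ \cite{Kat75} \cite{Mas07}. We will decrease $t_0$ when
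necessary.

Let $S^t(u_0)=u(t)$. The derivative operator $\DS$ maps $w_0$ to $w(t)$, where
\begin{equation}
Lw=-w\cdot\na u-\na q,\quad \na\cdot w=0,\quad w(0)=w_0,\qquad
L=\pa_t+u\cdot\na-\nu\Dl . \label{LNS}
\end{equation}
Its operator norm on $H^n$ is denoted by $\|\DS\|_n$. Put
\[
M=\max_{0\le\tau\le t}\|u(\tau)\|_n .
\]
The bound of \cite{Li14} reads
\begin{equation}
\|\DS\|_n\le e^{\sg\sqrt{Re}\sqrt t+\sg_1t}, \label{UB}
\end{equation}
where $\sg$ and $\sg_1$ are fixed multiples of $M$. The first term of the exponent is
the larger one for $t\ll Re$. Two proposals of \cite{Li18} concern this term.
\begin{itemize}
\item The bound (\ref{UB}) is conjectured to be attained throughout fully developed
turbulence.
\item The short term exponent $\eta=\lim_{t\ra0^+}t^{-\al}\ln\|\DS\|_n$, with
$\al=1/2$, is expected to reach $\sg\sqrt{Re}$.
\end{itemize}
The known lower bounds come from Galilean invariance on the torus. In \cite{Li17} the
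derivative in the Galilean direction is computed along explicit shear flows, where it
is $O(1+\sqrt{Re\,t})$ and unbounded in $Re$. In \cite{Li20} the same direction is used
to show that the formal Euler derivative is unbounded along solutions outside
$H^{n+1}$. These computations give no upper bound for other directions.

We will use the Moser inequality \cite[Chapter 13]{Tay11}
\begin{equation}
\|\pa^\al f_1\,\pa^\beta f_2\|_0\le
C\big(\|f_1\|_{L^\infty}\|f_2\|_m+\|f_1\|_m\|f_2\|_{L^\infty}\big),
\quad |\al|+|\beta|\le m, \label{MO}
\end{equation}
and its standard consequence for (\ref{NS}),
\begin{equation}
\frac{d}{d\tau}\|u\|_m^2+2\nu\|\na u\|_m^2\le C_mM\|u\|_m^2,\quad m\ge n. \label{EU}
\end{equation}
When $M\tau$ is bounded, (\ref{EU}) shows that in time $\tau$ the solution gains one
derivative at the cost of a factor $C(1+(\nu\tau)^{-1/2})$.

\section{Sobolev initial conditions - algebraic growth in the Reynolds number}

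The idea is to estimate the perturbation first in $H^{n-1}$, where viscosity is not
needed. Estimates on two levels are familiar from the theory of the inviscid limit
\cite{Mas07}. Here they keep $Re$ out of the Gronwall exponent.

\begin{theorem}\label{T1}
Let $u\in C([0,t];H^n)$ solve (\ref{NS}), with any $t>0$ and $Re>0$. Then
\begin{equation}
\|\DS\|_n\le\big(1+CM^2Re\,t\big)^{1/2}(1+CMt)^{14}
\exp\Big(C\int_0^t\|\na u\|_{L^\infty}d\tau\Big), \label{NB}
\end{equation}
where $C$ depends only on $n$ and the domain. In particular, with a larger $C$,
\begin{equation}
\|\DS\|_n\le\big(1+CM^2Re\,t\big)^{1/2}e^{CMt}. \label{NB2}
\end{equation}
\end{theorem}

\begin{proof}
Let $\|w_0\|_n=1$, $\lambda=\|\na u\|_{L^\infty}$ and
$\Lambda(\tau)=\int_0^\tau\lambda$. Apply $\pa^\al$ to (\ref{LNS}) and pair with
$\pa^\al w$. The pressure and the term $u\cdot\na\pa^\al w$ contribute nothing. For
$\al=0$ we get $\|w\|_0\le e^{\Lambda}$.

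For $|\al|\le n-1$, the remaining terms are products of derivatives of $\na u$ and of
$w$, of total order at most $n-1$. By (\ref{MO}),
\begin{equation}
\frac{d}{d\tau}\|w\|_{n-1}\le C\lambda\|w\|_{n-1}+CM\|w\|_{L^\infty}. \label{E1}
\end{equation}
For $|\al|\le n$, they are products of derivatives of $\na u$ and of $\na w$, of total
order at most $n-1$, with the one exception $w\cdot\na\pa^\al u$. Integrating by parts,
\[
\sum_{|\al|\le n}\Big|\int(w\cdot\na\pa^\al u)\cdot\pa^\al w\Big|
\le M\|w\|_{L^\infty}\|\na w\|_n
\le\nu\|\na w\|_n^2+\frac{M^2}{4\nu}\|w\|_{L^\infty}^2 .
\]
The dissipation absorbs the first term on the right, so
\begin{equation}
\frac{d}{d\tau}\|w\|_n^2\le C\lambda\|w\|_n^2+CM\|\na w\|_{L^\infty}\|w\|_n
+CM^2Re\,\|w\|_{n-1}^2. \label{E2}
\end{equation}
Since $12/7>d/2$ and $18/7>d/2+1$, Sobolev embedding and interpolation give
\begin{equation}
\|w\|_{L^\infty}\le C\|w\|_0^{1/7}\|w\|_{n-1}^{6/7},\qquad
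\|\na w\|_{L^\infty}\le C\|w\|_0^{1/7}\|w\|_n^{6/7}. \label{IN}
\end{equation}
Set $X=e^{-C_0\Lambda}\|w\|_{n-1}$ and $Z=e^{-2C_0\Lambda}\|w\|_n^2$, with $C_0$ large.
Then
\[
X'\le CMX^{6/7},\qquad Z'\le CMZ^{13/14}+CM^2Re\,X^2 .
\]
The first inequality gives $X\le(1+CMt)^7$. The second then gives
\[
Z(\tau)\le b+CM\int_0^\tau Z^{13/14},\qquad b=(1+CM^2Re\,t)(1+CMt)^{14}.
\]
Hence $Z(t)\le(b^{1/14}+CMt)^{14}\le b(1+CMt)^{14}$, which is (\ref{NB}). Finally,
$\lambda\le CM$ yields (\ref{NB2}).
\end{proof}

The proof does not use the equation for $u$, so it covers externally forced flows too.

\begin{corollary}\label{C1}
(a) Along any family of $H^n$ solutions, times and Reynolds numbers with $t/Re\ra0$ and
$\sg\sqrt{Re\,t}\ra\infty$,
\[
\limsup\frac{\ln\|\DS\|_n}{\sg\sqrt{Re\,t}}\le0 .
\]
(b) For every $u_0\in H^n$, every $Re$ and every $\al\in(0,1)$, one has $\eta=0$.
\end{corollary}

\begin{proof}
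With $s=M\sqrt{Re\,t}$, (\ref{NB2}) says that
$\ln\|\DS\|_n\le\frac12\ln(1+Cs^2)+Cs\sqrt{t/Re}$. This proves (a). It also gives
$\ln\|\DS\|_n\le O(t)$ for fixed $u_0$ and $Re$. For the reverse inequality fix
$0\ne w_0\in H^{n+2}$. Since $\pa_tw$ is bounded in $H^{n-2}$, we have
$\langle w(t),w_0\rangle_{H^n}=\|w_0\|_n^2+O(t)$, so $\|\DS\|_n\ge1-O(t)$.
\end{proof}

In (a) the solution and its norm may depend on $Re$ in any way. The hypotheses say only
that the first term of the exponent in (\ref{UB}) is large and dominant. Thus the
conjecture fails under any definition of fully developed turbulence.

\section{Individual initial conditions - a two-sided law}

The size of the derivative at a given $u_0$ is decided by one quantity,
\[
N(t)=\sup_B\|\na u(t)\|_{H^n(B)},
\]
where $B$ ranges over balls of radius one. On the torus, $N(t)$ is comparable to
$\|\na u(t)\|_n$.

\begin{theorem}\label{T2}
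Let $u\in C([0,t];H^n)$ solve (\ref{NS}). Then
\begin{equation}
c\,\big(1+tN(t)\big)\le\|\DS\|_n\le C\big(1+tN(t)\big) \label{TS}
\end{equation}
in the following sense, with positive constants that may also depend on $n$ and the
domain, but not on $Re$.
\begin{itemize}
\item[(a)] The upper bound always holds, with $C$ depending on a bound for $Mt$.
\item[(b)] On $\T^d$ the lower bound always holds.
\item[(c)] On $\R^d$, and on $\T^d$ with perturbations restricted to zero mean, the
lower bound holds for $\|u_0\|_n\le\rho$, $Re\ge1$ and $t\le t_0(\rho)$, with $c$
depending on $\rho$.
\end{itemize}
\end{theorem}

The proof subtracts from $w$ the part that merely displaces the base flow. This is a
viscous form of the smooth Lagrangian dependence of Ebin and Marsden \cite{EM70}. The
variable $z$ below is a good unknown in the sense of Alinhac \cite{Ali89}, and
diffusing displacements were used by Constantin \cite{Con01}. Part (b) is the Galilean
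computation of \cite{Li20}.

\begin{proof}
(a) We may assume $M>0$ and $\|w_0\|_n=1$. Define $\xi$ and $z$ by
\[
L\xi=w+\xi\cdot\na u,\quad\xi(0)=0,\qquad z=w+\xi\cdot\na u .
\]
They are smooth for $\tau>0$. For fixed $\nu$, Duhamel's formula gives
$\|\xi(\tau)\|_n=O(\tau)$, while $\|\na u(\tau)\|_n=O(\tau^{-1/2})$. So $z(\tau)\ra w_0$
in $H^n$ as $\tau\ra0$. From $L\xi=z$ and (\ref{MO}),
\begin{equation}
\frac{d}{d\tau}\|\xi\|_n\le CM\|\xi\|_n+\|z\|_n . \label{XI}
\end{equation}
Since $L\pa_ju=-\pa_ju\cdot\na u-\na\pa_jp$, the product rule gives
\[
L(\xi\cdot\na u)=w\cdot\na u-\xi_j\na\pa_jp-2\nu\,\pa_i\xi_j\,\pa_i\pa_ju ,
\]
with summation over repeated indices. When this is added to (\ref{LNS}), the term
$w\cdot\na u$, which loses a derivative, cancels:
\[
Lz=-\na q-\xi_j\na\pa_jp-2\nu\,\pa_i\xi_j\,\pa_i\pa_ju .
\]
Therefore $\zeta=\na\times z$ satisfies
\[
L\zeta=-\na u_j\times\pa_jz-\na\xi_j\times\na\pa_jp
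-2\nu\,\na\times(\pa_i\xi_j\,\pa_i\pa_ju).
\]
The space $H^{n-1}$ is an algebra and $-\Dl p=\pa_iu_j\pa_ju_i$, so
$\|\na^2p\|_{n-1}\le CM^2$. In the $H^{n-1}$ energy estimate for $\zeta$, we integrate
the last curl by parts and absorb $\na\zeta$ in the dissipation. This gives
\begin{equation}
\frac{d}{d\tau}\|\zeta\|_{n-1}^2\le
C\big(M\|z\|_n+M^2\|\xi\|_n\big)\|\zeta\|_{n-1}+C\nu\|\na u\|_n^2\|\xi\|_n^2 .
\label{ZE}
\end{equation}
Let $W=\|w\|_0^2+\|\zeta\|_{n-1}^2+M^2\|\xi\|_n^2$. Because
$\na\cdot z=\pa_i\xi_j\pa_ju_i$,
\[
\|z\|_n\le C\big(\|z\|_0+\|\zeta\|_{n-1}+\|\na\cdot z\|_{n-1}\big)\le CW^{1/2}.
\]
Now (\ref{XI}), (\ref{ZE}) and the $L^2$ estimate for $w$ give
$W'\le C(M+\nu M^{-2}\|\na u\|_n^2)W$. By (\ref{EU}),
$\nu\int_0^t\|\na u\|_n^2\le CM^2(1+Mt)$. Hence $W\le Ce^{CMt}$, and by (\ref{XI}),
\begin{equation}
w=z-\xi\cdot\na u,\qquad\|z(\tau)\|_n\le C,\qquad\|\xi(\tau)\|_n\le C\tau , \label{DE}
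\end{equation}
uniformly in $\nu$. Cover the domain by unit balls with bounded overlap. Since
$H^n(B)$ is an algebra, $\|\xi\cdot\na u\|_n\le C\|\xi\|_nN$. This proves (a).

(b) For a coordinate vector $e_j$, the field $w=e_j-t\pa_ju$ solves (\ref{LNS}), and
$\|w\|_n^2=(2\pi)^d+t^2\|\pa_ju\|_n^2$. Sum over $j$.

(c) Choose $B$ and $j$ with $\|\pa_ju(t)\|_{H^n(B)}\ge N(t)/2$. Let $w_0$ be a
translate of a fixed smooth divergence free field of zero mean, which equals $e_j$ on
$B$ and is supported in the concentric ball of radius two. By (\ref{E1}),
$\|w\|_{n-1}\le C$, and so $\|\pa_\tau w\|_0\le C$. Thus $\|w-w_0\|_0\le C\tau$, and
(\ref{IN}) gives $\|w-w_0\|_{L^\infty}\le C\tau^{1/7}$. We have
\[
L(\xi-\tau w_0)=(w-w_0)+\xi\cdot\na u-\tau(u\cdot\na-\nu\Dl)w_0 ,
\]
so the maximum principle gives $\|\xi(t)-tw_0\|_{L^\infty}\le Ct^{8/7}$. By (\ref{DE})
and (\ref{MO}), $\|\pa^\al w+\xi\cdot\na\pa^\al u\|_0\le C$ for $|\al|\le n$.
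Restricting to $B$,
\[
\|w(t)\|_n\ge\tfrac12tN(t)-Ct^{8/7}N(t)-C\ge\tfrac14tN(t)-C
\]
if $t_0$ is small. Also $\|w(t)\|_n\ge\frac12\|w_0\|_0$. A suitable convex combination
of these two inequalities proves (c).
\end{proof}

\begin{corollary}\label{C2}
(a) On $\R^d$ and on $\T^d$, for $Re\ge1$ and $0<t\le t_0(\rho)$,
\[
c_\rho\big(1+\sqrt{Re\,t}\big)\le\sup_{\|u_0\|_n\le\rho}\|\DS\|_n
\le C_\rho\big(1+\sqrt{Re\,t}\big).
\]
(b) On $\T^d$, fix $u_0$ with $\|u_0\|_n\le\rho$ and $0<t\le t_0(\rho)$, and let
$Re\ra\infty$. Then $\|\DS\|_n$ stays bounded if $u_0\in H^{n+1}$, and tends to
infinity otherwise. In both cases it is $o(\sqrt{Re})$.
\end{corollary}

\begin{proof}
(a) The upper bound is (\ref{NB2}). For the lower bound, fix
$0\ne\chi\in C_c^\infty(B)$ and let
\[
v=(-\pa_2,\pa_1)(\chi\sin kx_2),\qquad u_0=c_1k^{-2n-2}\pa_2^{n+1}v,\qquad
k=\dl(\nu t)^{-1/2},
\]
with zero third component if $d=3$. For large $k$, the norm $\|u_0\|_j$ is comparable
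to $c_1k^{j-n}$, $0\le j\le n$. Fix $c_1$ so that $\|u_0\|_n\le\rho$. Duhamel's formula
and $\|u(\tau)\|_0\le\|u_0\|_0$ give
$\|u(t)-u_0\|_0\le C(\dl^2+t)\|u_0\|_0$. Choose $\dl$ small, and then $t_0$ so small
that $k$ is large and $C(\dl^2+t)\le\frac12$. Integrating by parts $n+1$ times,
\[
ck^{-2n}\le\tfrac12\|u_0\|_0^2\le\int u(t)\cdot u_0\le Ck^{-2n-1}N(t).
\]
So $tN(t)\ge c\sqrt{Re\,t}$, and Theorem \ref{T2} applies.

(b) If $u_0\in H^{n+1}$, then $N(t)$ is bounded by (\ref{EU}). Conversely, if $N(t)$ is
bounded along a sequence $Re\ra\infty$, the Euler solution $u^E$ satisfies
$u^E(t)\in H^{n+1}$. Euler equations propagate this regularity backward in time, so
$u_0\in H^{n+1}$. Finally, (\ref{EU}) gives $\|u(t)\|_{n+2}=O(Re)$. For any smooth $v$,
interpolation applied to $u(t)-v$ yields
\[
\limsup_{Re\ra\infty}Re^{-1/2}\|u(t)\|_{n+1}\le C\|u^E(t)-v\|_n^{1/2}.
\]
The right side can be made arbitrarily small. All three claims now follow from
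(\ref{TS}).
\end{proof}

\section{Vortex sheets - superfast growth and its exact exponent}\label{VS}

The exponent in (\ref{NB}) has size $\sqrt{Re\,t}$ if the velocity gradient has size
$(\nu\tau)^{-1/2}$. This is the gradient of a diffusing jump. On $\R^d$, the flat vortex
sheet $u_0=\frac J2\,\mathrm{sgn}(x_2)\,e_1$ generates the exact solution
\begin{equation}
u=\frac J2V\Big(\frac{x_2}{\sqrt{\nu t}}\Big)e_1,\qquad V(Y)=2\int_0^Yg,\qquad
g(Y)=\frac{e^{-Y^2/4}}{\sqrt{4\pi}} . \label{SH}
\end{equation}
Here $M=\infty$. But $\|\na u\|_{L^\infty}$ is integrable in time, so (\ref{LNS}) still
defines $\DS$, as a bounded operator from $L^2$ to every $H^n$.

For $\ka>0$, let $\ga(\ka)$ be the positive number $\ga$ for which the Rayleigh equation
\begin{equation}
(V-i\ga)(\phi''-\ka^2\phi)=V''\phi \label{RA}
\end{equation}
has a nonzero solution in $H^2(\R)$, and let $\ga(\ka)=0$ if there is no such number.
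Lemma \ref{L2} shows that $\ga$ is well defined and continuous, tends to $1$ as
$\ka\ra0$, and vanishes for large $\ka$.

\begin{theorem}\label{T3}
Let $d=2$ or $3$, let $n\ge0$ be an integer, and let $J,t>0$. At the vortex sheet,
\[
\lim_{Re\ra\infty}\frac{\ln\|\DS\|_n}{\sqrt{Re}\sqrt t}=\sg_*J,\qquad
\sg_*=\max_{K>0}\frac1K\int_0^K\ka\,\ga(\ka)\,d\ka>0 .
\]
\end{theorem}

For $n=0$ the norm depends only on $J^2Re\,t$, so the same law holds as $t\ra\infty$
with $Re$ fixed.

The formula says that each wave grows at the Kelvin-Helmholtz rate of the current
profile, and that the best wave number wins. Freezing the profile is a classical
approximation for viscous shear layers \cite{BS63}, and the effects that it omits have
recently been computed for diffusive layers in \cite{NV26}. Grenier \cite{Gre00} made
rigorous use of a frozen unstable mode over times in which the profile hardly changes.
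Here the layer starts with zero thickness. The mode has to be followed from this
singular start through the whole spreading, and all other perturbations have to be
bounded at the same rate.

Take $2\nu/J$ and $4\nu/J^2$ as units of length and time. Then $\nu=1$, the base flow
is $U(\tau,y)=V(y/\sqrt\tau)$ with $y=x_2$, and the final time is $R^2$, where
\[
R=\tfrac J2\sqrt{Re\,t}.
\]
This changes $H^n$ operator norms by at most a power of $Re$. So we must show that the
logarithm of the norm is $(2\sg_*+o(1))R$.

Let $d=2$ for now, and consider perturbations $w(\tau,y)e^{ikx_1}$. By conjugation we may
take $k>0$. The vorticity $\om=ikw_2-\pa_yw_1$ satisfies $\|w\|_0\le k^{-1}\|\om\|_0$
and
\begin{equation}
(\pa_\tau+ikU-\pa_y^2+k^2)\om=U_{yy}w_2,\qquad w_2=-ikG_k*\om,\qquad
G_k=\frac{e^{-k|y|}}{2k}. \label{VO}
\end{equation}
We use self-similar variables and a Gaussian weight, as is done for vortices in
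\cite{GW05}:
\[
Y=\frac{y}{\sqrt\tau},\quad T=k\tau,\quad\ka=\ka(T)=k\sqrt\tau=\sqrt{kT},\quad
\om=\tau^{-1/2}e^{-\ka^2}\Om(T,Y).
\]
Then (\ref{VO}) becomes $\pa_T\Om=-iB_\ka\Om+T^{-1}\LL\Om$, where
\[
B_\ka f=Vf+V''\,G_\ka*f,\qquad\LL=\pa_Y^2+\tfrac Y2\pa_Y+\tfrac12 .
\]
Let $\HH=L^2(\R,g^{-1}dY)$. From now on, norms without a subscript refer to $\HH$. The
operator $\LL$ is self-adjoint in $\HH$. The derivatives $g^{(j)}$, $j\ge0$, form an
orthogonal basis of eigenfunctions, with eigenvalues $-j/2$.

The operator $B_\ka$ blows up as $\ka\ra0$, that is, at the initial time. We remove the
singularity by rescaling one component. Define
\[
m(f)=\int f,\qquad a(f)=-\int Yf,\qquad Pf=a(f)g',\qquad D_\ka=I-P+\ka P .
\]
Here $P$ is the orthogonal projection onto $g'$. Since $d\ka/dT=\ka/(2T)$, the function
$f=D_\ka\Om$ solves
\begin{equation}
\pa_Tf=A_{\ka(T)}f+T^{-1}\LL_0f,\qquad A_\ka=-iD_\ka B_\ka D_\ka^{-1},\qquad
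\LL_0=\LL+\tfrac12P . \label{FE}
\end{equation}
The operator $\LL_0$ is self-adjoint and nonpositive, and $m\LL_0=a\LL_0=0$.

Write $k=K/R$. The final time corresponds to $T=KR$ and $\ka=K$, and
\begin{equation}
\int_0^{KR}\ga(\ka(T))\,dT=R\,\Gamma(K),\qquad
\Gamma(K)=\frac2K\int_0^K\ka\ga(\ka)\,d\ka . \label{GA}
\end{equation}
Note that $\max\Gamma=2\sg_*$.

\section{The frozen operator and its unstable mode}

\begin{lemma}\label{L1}
One has $A_\ka=-iV+\mathcal{K}_\ka$, where $\mathcal{K}_\ka$ is compact on $\HH$ and
extends norm continuously to $\ka\in[0,\infty)$. The functional $\ell=m+ia$ satisfies
$\ell A_0=\ell$.
\end{lemma}

\begin{proof}
A kernel $V''(Y)r(Y-Y')$ with $r$ of polynomial growth defines a Hilbert-Schmidt
operator on $\HH$. Also $D_\ka-I$ has finite rank. This gives compactness and continuity
for $\ka>0$. From
$G_\ka=\frac1{2\ka}-\frac{|Y|}2+\frac{\ka Y^2}4+O(\ka^2|Y|^3)$ and $V''=2g'$, we get
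$B_\ka=\ka^{-1}B^{(-1)}+B^{(0)}+\ka B^{(1)}+O(\ka^2)$ in operator norm, where
\[
B^{(-1)}f=m(f)g',\quad B^{(0)}f=Vf-\tfrac12V''(|Y|*f),\quad
B^{(1)}f=\tfrac14V''(Y^2*f).
\]
The identity $\frac12|Y|*V''=V$ implies $B^{(0)}P=0$ and $mB^{(0)}=0$. Also $mP=0$.
Hence, as $\ka\ra0$, $A_\ka$ converges in norm to
\[
A_0=-i\big[B^{(-1)}+(I-P)(B^{(0)}+B^{(1)}P)\big].
\]
Since $B^{(1)}g'=Yg'$ has integral $-1$, we find $mA_0=ia$ and $aA_0=-im$. Thus
$\ell A_0=\ell$.
\end{proof}

For $\ka>0$ the next lemma is of a classical kind \cite{How64} \cite{Lin03}, and the
counting argument is the Hamiltonian one, see \cite{LZ22}. We give a proof because we
need algebraic simplicity and the endpoint $\ka=0$.

\begin{lemma}\label{L2}
There is $K_c>0$ with the following property. For $0\le\ka<K_c$, the spectrum of $A_\ka$
in the open right half plane is a single algebraically simple eigenvalue $\ga(\ka)>0$,
with $\ga(0)=1$. For $\ka\ge K_c$, there is no spectrum in this half plane. Extended by
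zero, $\ga$ is continuous, and it agrees with the function defined by (\ref{RA}).
\end{lemma}

\begin{proof}
The operator $A_\ka$ is a compact perturbation of a bounded skew-adjoint operator. So
its spectrum in the open right half plane consists of isolated eigenvalues of finite
multiplicity. For $\ka>0$ it is similar to $-iB_\ka$, and $-iB_\ka f=\ga f$ is
(\ref{RA}) for $\phi=G_\ka*f$.

Let $Q=-V''/V=Yg/V$. This function is even and comparable to $(1+|Y|)g$. Since $Q>0$,
the operator $-\pa_Y^2-Q$ on $L^2(\R)$ has a negative eigenvalue $-K_c^2$. It has only
one. Indeed, for $\phi\in C_c^\infty(\R\setminus\{0\})$,
\[
\int|\phi'|^2-Q|\phi|^2=\int V^2|(\phi/V)'|^2\ge0,
\]
and the closure of such $\phi$ has codimension one in $H^1$. Let
$\mathcal{S}\psi=\sqrt Q\,G_\ka*(\sqrt Q\psi)$, a positive trace class operator on
$L^2$. By the Birman-Schwinger principle \cite{Sim05}, its second eigenvalue is always
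less than $1$. Its first eigenvalue is greater than $1$ for $\ka<K_c$, and less than $1$
for $\ka>K_c$.

{\it Counting.} Put $\mathcal{M}f=f/Q-G_\ka*f$ and
$\mathcal{E}(f_1,f_2)=\int f_1\overline{\mathcal{M}f_2}$. This is a bounded Hermitian
form on $\HH$. Since $B_\ka=VQ\mathcal{M}$, we have
$\mathcal{E}(B_\ka f_1,f_2)=\mathcal{E}(f_1,B_\ka f_2)$, so $e^{-isB_\ka}$ preserves
$\mathcal{E}$. Letting $s\ra-\infty$, we see that $\mathcal{E}$ vanishes on the span of
the generalized eigenvectors of $-iB_\ka$ with eigenvalues in the open right half plane.
On the other hand,
\[
\mathcal{E}(f,f)=\langle(I-\mathcal{S})\psi,\psi\rangle_{L^2},\qquad\psi=f/\sqrt Q .
\]
So this span has dimension at most one, and it is trivial for $\ka>K_c$.

{\it Existence.} Let $0<\ka<K_c$, and consider the Fredholm determinant
\[
\mathcal{D}(\ga)=\det\Big(I-\frac{V}{V-i\ga}\,\mathcal{S}\Big),\qquad\ga>0 .
\]
It is continuous in $\ga$. It is real, because the operator commutes with
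$\psi(Y)\mapsto\overline{\psi(-Y)}$. The multiplier $V/(V-i\ga)$ has modulus at most
one. It tends strongly to $0$ as $\ga\ra\infty$, and to $I$ as $\ga\ra0$, so its product
with $\mathcal{S}$ converges in trace norm. Thus $\mathcal{D}(\infty)=1$ and
$\mathcal{D}(0^+)=\det(I-\mathcal{S})<0$. At a zero of $\mathcal{D}$, take a null vector
$\psi$ and put $f=\sqrt Q\psi$. Then $(V-i\ga)f=-V''G_\ka*f$. Hence $f\in\HH$ and
$-iB_\ka f=\ga f$.

{\it Endpoints.} Under small perturbations in norm, the spectrum is upper
semicontinuous, and finite groups of isolated eigenvalues persist with their total
multiplicity \cite[Chapter IV]{Kat95}. So the total multiplicity in the open right half
plane is zero at $\ka=K_c$, and at most one at $\ka=0$. By Lemma \ref{L1}, $1$ is in the
spectrum of $A_0$. The same two facts give the continuity of $\ga$.
\end{proof}

Let $\Pi_\ka$ be the rank one spectral projection for $\ga(\ka)$. It is norm continuous
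on $[0,K_c)$, and $\Pi_0f=\ell(f)v_0$ for some $v_0\ne0$. Write $e^{hA_\ka}$ as a Cauchy
integral of the resolvent, and use compactness in $\ka$. For any $\mu,K_1>0$ and
$K<K_c$, we obtain for all $h\ge0$
\begin{align}
\|e^{hA_\ka}\|&\le C_{\mu,K_1}e^{(\ga(\ka)+\mu)h}, && 0\le\ka\le K_1, \label{S1}\\
\|e^{hA_\ka}-e^{h\ga(\ka)}\Pi_\ka\|&\le C_Ke^{h\ga_0/2}, && 0\le\ka\le K, \label{S2}
\end{align}
where $\ga_0=\min_{[0,K]}\ga>0$.

Let $\Phi(T,T')$, $0<T'\le T$, be the propagator of (\ref{FE}). As long as
$\ka\le K_1$,
\begin{equation}
\|\Phi(T,T')\|\le e^{C(T-T')},\qquad 0\le\ka(T+h)-\ka(T)\le\frac{K_1h}{2T}, \label{CR}
\end{equation}
with $C$ independent of $k$. The viscous term in (\ref{FE}) is unbounded, so $\Phi$ is
not close in norm to the frozen evolution. But the difference is bounded by an absolute
constant, which is negligible against exponential growth.

\begin{lemma}\label{L3}
Given $K_1,h_1>0$, there is $T_0$, independent of $k$, such that
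\[
\|\Phi(T+h,T)-e^{hA_{\ka(T)}}\|\le3
\]
whenever $T\ge T_0$, $0\le h\le h_1$ and $\ka(T+h)\le K_1$.
\end{lemma}

\begin{proof}
Let $F_T(s,s')$, $0\le s'\le s\le h_1$, be the propagator of $-iV+(T+s)^{-1}\LL_0$. It
is a contraction. The propagator of the second term alone is
$\exp(\ln\frac{T+s}{T+s'}\,\LL_0)$, a self-adjoint contraction that tends strongly to
$I$ as $T\ra\infty$. Expanding in the bounded operator $-iV$, we see that $F_T$ and
$F_T^*$ tend strongly to $F_\infty=e^{-i(s-s')V}$ and $F_\infty^*$, uniformly in $s,s'$.
The set $\{\mathcal{K}_\ka:\ka\le K_1\}$ is a norm compact set of compact operators.
Therefore
\[
\|(F_T-F_\infty)\mathcal{K}_\ka\|+\|\mathcal{K}_\ka(F_T-F_\infty)\|\ra0
\]
uniformly in $s,s',\ka$. By (\ref{CR}), also
$\|\mathcal{K}_{\ka(T+s)}-\mathcal{K}_{\ka(T)}\|\ra0$ uniformly.

Now expand $\Phi(T+h,T)$ around $F_T$, and $e^{hA_{\ka(T)}}$ around $F_\infty$, by
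iterating Duhamel's formula in $\mathcal{K}$. The terms of order $j$ are bounded by
$(Ch_1)^j/j!$. In a term of order $j\ge1$, every factor $F_T$ stands next to a factor
$\mathcal{K}$. So the difference of the two terms of order $j\ge1$ tends to zero in
norm, uniformly. The terms of order zero are contractions, and differ by at most $2$.
\end{proof}

\section{Growth along the spreading sheet - proof of Theorem \ref{T3}}

The Fourier transform along the sheet decomposes the derivative operator into operators
that depend strongly continuously on the nonzero wave vector. Its norm from $H^n$ to
$L^2$ is the supremum of their norms. Steps 1 and 2 prove the upper bound for $d=2$,
$n=0$. Steps 3 to 5 prove the lower bound. Step 6 covers the remaining cases.

\medskip
{\it Step 1. Very long and very short waves.} Let $\|w_0\|_0=1$ and $R\ge2$. We have
\[
\|U_y\|_{L^\infty}=C\tau^{-1/2},\qquad\|U_y\|_0=C\tau^{-1/4},\qquad
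\|U_{yy}\|_0=C\tau^{-3/4},
\]
and the energy inequality
\begin{equation}
\frac12\frac{d}{d\tau}\|w\|_0^2+\|\om\|_0^2\le\|U_y\|_{L^\infty}\|w_2\|_0\|w\|_0 .
\label{EN}
\end{equation}
The second component of (\ref{LNS}) is $(\pa_\tau+ikU-\pa_y^2+k^2)w_2=-\pa_yq$, where
$q=2ikG_k*(U_yw_2)$. Since $\|G_k'\|_0=\frac12k^{-1/2}$, Young's inequality gives
$\|\pa_yq\|_0\le\sqrt k\,\|U_y\|_0\|w_2\|_0$. Thus $\|w_2\|_0\le e^{C\sqrt KR}$ up to
time $R^2$, and by (\ref{EN}),
\begin{equation}
\|w(R^2)\|_0\le CR\,e^{C\sqrt KR}. \label{LW}
\end{equation}
By (\ref{EN}) again, there is $\tau_1\in[1,2]$ with $\|\om(\tau_1)\|_0\le C$. Since
$\|w_2\|_{L^\infty}\le\frac12k^{-1/2}\|\om\|_0$, equation (\ref{VO}) gives
$\frac{d}{d\tau}\|\om\|_0\le Ck^{-1/2}\tau^{-3/4}\|\om\|_0$. So for $K\ge1$,
\begin{equation}
\|w(R^2)\|_0\le CR\,e^{CR/\sqrt K}. \label{SW}
\end{equation}
The constants in (\ref{LW}) and (\ref{SW}) are absolute. We can therefore fix
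$0<K_0<K_1$ such that $\|w(R^2)\|_0\le CR\,e^{2\sg_*R}$ for all $K\notin[K_0,K_1]$.

\medskip
{\it Step 2. The remaining waves.} Let $K\in[K_0,K_1]$ and $\mu>0$. Choose $h$ with
$C_{\mu,K_1}+3\le e^{\mu h}$. By (\ref{S1}) and Lemma \ref{L3},
\[
\|\Phi(T+h,T)\|\le e^{(\ga(\ka(T))+2\mu)h},\qquad T\ge T_0 .
\]
By (\ref{CR}), we can enlarge $T_0$ so that $\ga(\ka(\cdot))$ varies by at most $\mu$ on
each such step. Multiply these bounds, and use (\ref{CR}) for times below $T_0$ and for
an incomplete last step. With (\ref{GA}), this gives
\begin{equation}
\|\Phi(KR,T')\|\le C_\mu e^{(2\sg_*+3\mu K_1)R},\qquad 0<T'\le KR. \label{PB}
\end{equation}
For $\tau\ge\tau_1$ split $\om=\om^a+\om^b$. Here $\om^a$ solves (\ref{VO}) with right
side zero, and $\om^a(\tau_1)=\om(\tau_1)$. Then $\|\om^a\|_0\le C$, and
$\|G_k*\om^a\|_{L^\infty}\le Ck^{-3/2}$. The function $f$ that corresponds to $\om^b$
vanishes at $T=k\tau_1$. It solves (\ref{FE}) with the additional source
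\[
-i\tau^{-1/2}e^{\ka^2}D_\ka\big[V''(Y)\,(G_k*\om^a)(\sqrt\tau\,Y)\big],
\]
whose norm in $\HH$ is at most $CR^{3/2}$. Apply Duhamel's formula and (\ref{PB}).
Returning from $f$ to $w$ at the final time costs only a power of $R$. So
\[
\|w(R^2)\|_0\le C_\mu R^Ce^{(2\sg_*+3\mu K_1)R}.
\]
Since $\mu$ is arbitrary, the upper bound follows for $d=2$ and $n=0$.

\medskip
{\it Step 3. The initial layer.} Fix $K\in(0,K_c)$, and let $R\ra\infty$, so that
$k=K/R\ra0$. Take $\om(0,y)=\chi(y)$, where $\chi\in C_c^\infty(\R)$ is fixed and
$\int\chi=1$. Then $\|w_0\|_n\le CR$.

The function $\theta=y^2/(4(1+\tau))$ satisfies $\theta_\tau+\theta_y^2=0$. Hence the
weighted energy estimate for (\ref{VO}) is
\[
\frac{d}{d\tau}\|e^\theta\om\|_0\le\|e^\theta U_{yy}\|_0\|w_2\|_{L^\infty}
\le C\tau^{-3/4}\|e^\theta\om\|_0,\qquad0<\tau\le1,
\]
where we used $\|w_2\|_{L^\infty}\le\frac12\|\om\|_{L^1}$. Thus $\|\om\|_{L^1}\le C$ for
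$\tau\le1$, and $\om(1)$ is bounded in $\HH$. Next,
$\int U_{yy}w_2=-\int U_y\pa_yw_2$ and
$\|\pa_yw_2\|_{L^\infty}\le\frac k2\|\om\|_{L^1}$. So integration of (\ref{VO}) in $y$
gives $\int\om(1)=1+O(k)$. At $\tau=1$ we have $T=\ka=k$. Therefore
\[
\|f(k)\|\le C,\qquad\ell(f(k))=m(\Om)+ik\,a(\Om)\ra1 .
\]
On any bounded interval of $T$, the solution $f$ is bounded by (\ref{CR}), and
$\ka(T)\ra0$ uniformly. By Lemma \ref{L1} and $\ell\LL_0=0$, we have there
$\frac{d}{dT}\ell(f)=\ell(f)+o(1)$. Thus, locally uniformly in $T>0$,
\begin{equation}
\ell(f(T))\ra e^T,\qquad\|\Pi_{\ka(T)}f(T)\|\ra e^T\|v_0\| . \label{IL}
\end{equation}

\medskip
{\it Step 4. Following the unstable mode.} Let $b=\max_{[0,K]}\|\Pi_\ka\|\ge1$, and
define $\dl$ by $(1+2b)\dl=\frac14$. Take a large $h_0$, and then a large $T_0$, both
independent of $R$. Choose $h=h(R)\in[h_0,2h_0]$ such that $h\ra h_0$ and $(KR-T_0)/h$
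is an integer. Put $T_j=T_0+jh$, and let $f_j$, $\ga_j$, $\Pi_j$ be the values at
$T_j$. By (\ref{S2}), (\ref{CR}) and Lemma \ref{L3}, these choices ensure that
\begin{equation}
f_{j+1}=e^{h\ga_j}(\Pi_j+E_j)f_j,\qquad\|E_j\|\le\dl,\qquad\|\Pi_{j+1}-\Pi_j\|\le\dl .
\label{ST}
\end{equation}
Suppose that $f_j$ lies in the cone
\begin{equation}
\|f_j\|\le2\|\Pi_jf_j\| . \label{CO}
\end{equation}
Using $\Pi_{j+1}\Pi_j=\Pi_j+(\Pi_{j+1}-\Pi_j)\Pi_j$, we get
\begin{align*}
\|\Pi_{j+1}f_{j+1}\|&\ge(1-\dl-2b\dl)e^{h\ga_j}\|\Pi_jf_j\|
=\tfrac34e^{h\ga_j}\|\Pi_jf_j\|,\\
\|f_{j+1}\|&\le(1+2\dl)e^{h\ga_j}\|\Pi_jf_j\|\le\tfrac32e^{h\ga_j}\|\Pi_jf_j\| .
\end{align*}
So $f_{j+1}$ lies in the cone too.

To see that the cone is reached, let
$r_j=\limsup_{R\ra\infty}\|f_j\|/\|\Pi_jf_j\|$ for fixed $j$. By (\ref{IL}), $r_0$ is
finite, and $\|\Pi_{j+1}f_{j+1}\|/(e^{h\ga_j}\|\Pi_jf_j\|)\ra1$. Then (\ref{ST}) gives
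$r_{j+1}\le1+\dl r_j$. Hence $r_j<2$ for some $j$ that does not depend on $R$. For large
$R$, (\ref{CO}) holds from this index up to the final time.

By continuity of $\ga$ and (\ref{GA}), the Riemann sum $\sum_jh\ga_j$ equals
$R\,\Gamma(K)+o(R)$. There are at most $KR/h_0$ steps. Therefore
\begin{equation}
\liminf_{R\ra\infty}\frac1R\ln\|f(KR)\|\ge\Gamma(K)-\frac K{h_0}\ln\frac43 . \label{LB}
\end{equation}

\medskip
{\it Step 5. Return to the velocity.} Since $\Pi_K$ has rank one and $D_K$ is
invertible, (\ref{CO}) at the final time gives
$|\langle\Om,\psi\rangle_{\HH}|\ge c\|\Om\|$, where $\psi\in\HH$ and $c>0$ depend only
on $K$. Choose $\varphi\in C_c^\infty(\R)$ with $\|g\varphi-\psi\|\le c/2$. Then
\[
\frac c2\|\Om\|\le\Big|\int\Om\bar\varphi\,dY\Big|
=e^{K^2}\Big|\int\om(R^2,y)\bar\varphi(y/R)\,dy\Big|\le C\|w(R^2)\|_0 .
\]
The last inequality follows from $\om=ikw_2-\pa_yw_1$ and an integration by parts. So
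(\ref{LB}) holds for $\|w(R^2)\|_0/\|w_0\|_n$ in place of $\|f(KR)\|$. Let
$h_0\ra\infty$, and take the supremum over $K<K_c$. This supremum is $2\sg_*$, because
$\Gamma$ is continuous and decreases for $K\ge K_c$. The lower bound is proved for $d=2$
and all $n$. It holds for $d=3$ too, by taking the wave vector $(k_1,k_3)=(k,0)$ and
$w_3=0$.

\medskip
{\it Step 6. The upper bound for $d=3$ and for $n>0$.} By Steps 1 and 2 and scaling, the
two-dimensional $L^2$ amplification is at most $C_\mu e^{(2\sg_*+\mu)R}$ for every jump
of size at most $2$ and every time $\tau\le R^2$. In three dimensions, write
$(k_1,k_3)=k(\cos\beta,\sin\beta)$. The pair $(w_1\cos\beta+w_3\sin\beta,\,w_2)$ solves
the two-dimensional problem with wave number $k$ and base flow $U\cos\beta$. This is
Squire's transformation. So $\|w_2\|_0\le C_\mu e^{(2\sg_*+\mu)R}\|w_0\|_0$, and
(\ref{EN}) gives the same bound for $\|w\|_0$ with an extra factor $CR$.

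Finally, each derivative of $U$ is bounded on $[R^2-1,R^2]$, uniformly in $R\ge2$.
Parabolic smoothing gives $\|w(R^2)\|_n\le C_n\|w(R^2-1)\|_0$. This completes the proof
of Theorem \ref{T3}. \qed

\section{Other initial conditions - open questions}

The two sources of growth described in the Introduction obey different laws. The
displacement of fine structures, which is responsible for the roughness of the Euler
solution operator, costs at most a factor of order $\sqrt{Re\,t}$. The instability of a
diffusing jump costs $e^{\sg_*J\sqrt{Re\,t}}$, to leading order in the exponent. Theorem
\ref{T3} concerns infinitesimal perturbations of a flat sheet, and it leaves open the
following questions.
\begin{itemize}
\item Does the same law hold in short time for a curved vortex sheet, with $J$ the
largest jump?
\item Is $e^{-\sg_*J\sqrt{Re\,t}}$, to leading order in the exponent, also the size of
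the smallest finite perturbation that destroys the flat sheet by time $t$?
\item Are thin shear layers responsible for the growth observed in \cite{LHBF19}?
\end{itemize}

\end{document}
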